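\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title{On the extreme values of $\log\zeta$ on random intervals:\\ a short proof by the three lines theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Najnudel: under the Riemann hypothesis, the suprema of $\Re\log\zeta$, $\Im\log\zeta$ and $-\Im\log\zeta$ on a random interval of the critical line, of fixed length and height of order $T$, are equivalent to $\log\log T$ in probability. The multiscale second moment method of the earlier proofs is replaced by one application of Hadamard's three lines theorem. The argument also gives the error term $\Oc(\log\log T/\log\log\log T)$.
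\end{abstract}

\hrule
\tableofcontents
\bigskip
\hrule

\section{Introduction}

At a random height of order $T$ on the critical line, the real and imaginary parts of $\log\zeta$ are approximately Gaussian with variance $\frac12\log\log T$, by a theorem of Selberg \cite{Sel}. Bourgade \cite{Bou} showed that their values at nearby points are logarithmically correlated. By analogy with other log-correlated fields and with random matrices, Fyodorov, Hiary and Keating \cite{FHK,FK} made the following prediction.

\begin{conjecture}
Fix $h>0$ and let $U$ be uniform on $[0,1]$. As $T\to\infty$, the variable
$$\sup_{t\in[UT-h,UT+h]}\log|\zeta(1/2+it)|-\log\log T+\tfrac34\log\log\log T$$
converges in law.
\end{conjecture}

Arguin, Belius and Harper \cite{ABH} confirmed the two main terms for a random model of $\zeta$. For $\zeta$ itself, the leading term was found by Najnudel \cite{Naj}, who assumed the Riemann hypothesis and treated both $\Re\log\zeta$ and $\Im\log\zeta$. It was found independently by Arguin, Belius, Bourgade, Radziwi\l\l{} and Soundararajan \cite{ABBRS}, who treated the real part unconditionally. Harper \cite{Har} surveys the two proofs. For the real part, intervals of varying length were later studied by Arguin, Ouimet and Radziwi\l\l{} \cite{AOR}, and tightness was proven by Arguin, Bourgade and Radziwi\l\l{} \cite{ABR}.

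Our purpose is to give a simple proof of the whole of Najnudel's main theorem. As usual, $\log\zeta$ is defined by its Dirichlet series for $\Re s>1$ and continued to the left along horizontal lines. Points where it is undefined are left out of all suprema.

\begin{thm}\label{main}
Assume the Riemann hypothesis. Let $h>0$, $\kappa\in\{1,-i,i\}$, and let $U$ be uniform on $[0,1]$. There is a constant $C$, depending only on $h$, such that
$$\Pb\left(\left|\sup_{t\in[UT-h,UT+h]}\Re\big(\kappa\log\zeta(1/2+it)\big)-\log\log T\right|\le\frac{C\log\log T}{\log\log\log T}\right)\underset{T\to\infty}{\longrightarrow}1.$$
\end{thm}

The three values of $\kappa$ correspond to $\sup\Re\log\zeta$, $\sup\Im\log\zeta$ and $-\inf\Im\log\zeta$. Theorem 1.2 of \cite{Naj} is the same statement with the larger error $\epsilon\log\log T$, for fixed $\epsilon>0$. The Riemann hypothesis enters only through the contour shift of Lemma \ref{shift}. In particular, we recover the following unconditional bound of \cite{Naj,ABBRS}.

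\begin{thm}\label{uncond}
If $g(T)\to\infty$, then with probability tending to $1$,
$$\sup_{t\in[UT-h,UT+h]}\log|\zeta(1/2+it)|\le\log\log T+g(T).$$
\end{thm}

The main difficulty in Theorem \ref{main} is to show that a certain sum on primes $X(t)$, of variance $v\sim\frac12\log\log T$, comes close to $2v$ somewhere in the interval. In \cite{Naj,ABBRS,AOR}, this is done by Kistler's multiscale second moment method \cite{Kis}. One counts the points at which many pieces of $X$ are simultaneously large. This requires joint large deviation estimates for all the pieces at two points, and a discussion according to the scale at which the two points decorrelate.

We need none of these steps. It is enough to show that $\int e^{\beta X(t)}dt$ has its expected size $e^{\beta^2v/2}$ for $\beta$ slightly less than $2$. The second moment of this integral only allows $\beta<\sqrt2$. However, the change in $\int e^{zX(t)}dt$ caused by one more block of primes, suitably centered, is an entire function of $z$. Its second moment shows that it is small on the line $\Re z=1$, and its first moment is $\Oc(e^{2v})$ on the line $\Re z=2$. By the three lines theorem, its value at $\beta\in(1,2)$ is small compared with $e^{2(\beta-1)v}$. This suffices, since $2(\beta-1)\le\beta^2/2$.

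The rest of the proof is also shortened. A single maximal inequality gives both upper bounds and removes the small primes, the large primes, the squares of primes and the smoothing weights. One integration by parts compares $\Im\log\zeta$ with its averages, in place of the iterations of \cite{Naj,Naj2}. Beyond the prime number theorem, we only quote classical facts from Chapters 4 and 9 of Titchmarsh \cite{Tit}.

Section \ref{sec:mean} contains the maximal inequality and the proof of Theorem \ref{uncond}. In Section \ref{sec:average}, we show that three averages of $\log\zeta$ are close to the same sum on primes. The upper bound for the imaginary part follows in Section \ref{sec:upper}. We compute exponential moments in Section \ref{sec:moments} and prove the lower bound in Section \ref{sec:lower}.

Most of the tools are known. Lemma \ref{maximal} combines the Sobolev inequality used in \cite{ABBRS} with a standard moment bound (see \cite[Lemma 3]{Sou}). Lemma \ref{shift} is a form of the convolution formula of Selberg and Tsang \cite[Lemma 5]{Tsa}. Its use in this problem is due to Najnudel, as is the use of the monotonicity of the zero counting function. One-sided band-limited approximations were applied to $\Im\log\zeta$ by Goldston and Gonek \cite{GG}; see also \cite{CCM}. Computing exponential moments outside a rare event follows Radziwi\l\l{} \cite{Rad} and \cite{ABBRS}.

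The integrals of Section \ref{sec:lower} imitate Kahane's multiplicative chaos \cite{Kah}, studied for the random model of $\zeta$ by Saksman and Webb \cite{SW}. Such martingales have been estimated for complex parameters, using independence, by Biggins \cite{Big} and Junnila \cite{Jun}, among others. Claeys, Fahs, Lambert and Webb \cite{CFLW} deduce lower bounds for maxima from convergence to a chaos, which they prove with barrier events. The step which is new, as far as we know, is the use of interpolation, in the spirit of Stein \cite{Ste}, to reach all $\beta<2$ without independence or barriers (Proposition \ref{threelines}).

\subsection*{Remark}
Our proof does not recover the unconditional lower bound of \cite{ABBRS} or the finer results of \cite{ABR}. However, all our estimates on sums on primes, including Proposition \ref{lowerprimes}, are unconditional.

\subsection*{Notation}
Throughout, $T$ is large in terms of $h$, and the constants implied by $\ll$ and $\Oc$ depend at most on $h$. The letter $p$ denotes a prime, and $\widehat\varphi(\lambda)=\int_{\mathbb R}e^{-i\lambda u}\varphi(u)du$. We set
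$$n=\log\log T,\qquad L=\left\lceil\frac{3n}{\log n}\right\rceil,\qquad H=\frac{\log T}{L},\qquad a=\lfloor\sqrt n\rfloor,\qquad b=\lfloor n-\sqrt n\rfloor,$$
and for integers $r$ with $a\le r\le b$,
$$P_r(t)=\sum_{e^a<\log p\le e^r}p^{-1/2-it}.$$
We have to show that the suprema in Theorem \ref{main} are $n+\Oc(L)$. The prime number theorem is used in the form
\begin{equation}\label{pnt}
\sum_{\log p\le\lambda}\frac1p=\log\lambda+B+\Oc(\lambda^{-2})\qquad(\lambda\ge1),
\end{equation}
where $B$ is a constant. In particular, the sum of $1/p$ over the primes in $P_b$ is at most $n$.

\section{Mean values and proof of Theorem \ref{uncond}}\label{sec:mean}

To avoid off-diagonal terms, we compute moments with a random variable $\tau$ having the Fej\'er density $\frac1{2\pi T}\big(\frac{\sin(x/2T)}{x/2T}\big)^2$ on $\mathbb R$. Its characteristic function is $\max(1-T|\lambda|,0)$. The logarithms of distinct positive integers up to $T$ differ by at least $1/T$, so
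\begin{equation}\label{orth}
\E\big[(m/m')^{i\tau}\big]=\one_{m=m'}\qquad\text{for all integers }1\le m,m'\le T.
\end{equation}
The density is at least $1/(7T)$ on $[0,T]$. Hence \emph{any property which holds for $\tau$ with probability tending to $1$ also holds for $UT$ with probability tending to $1$}. Our deterministic estimates on $\zeta$ will be valid on $[\sqrt T,2T]$, which contains $[UT-h,UT+h]$ with probability tending to $1$. These two facts are used below without further comment.

\begin{lemma}\label{maximal}
Let $\ell\ge1$ and $D(t)=\sum_{m\le e^\ell}d_mm^{-it}$, with $\sum|d_m|^2\le V$. Let $k\ge1$ be an integer such that $k\ell\le\log T$. If $k\ge2$, assume that $(d_m)$ is supported on the primes, or on the squares of primes. Then
$$\E\Big[\sup_{|t|\le h}|D(\tau+t)|^{2k}\Big]\ll k\ell\,k!\,V^k.$$
\end{lemma}

\begin{proof}
The Dirichlet polynomial $f=D^k$ has length at most $e^{k\ell}\le T$. An integer is an ordered product of $k$ elements of the support in at most $k!$ ways. By the Cauchy--Schwarz inequality, the squared moduli of the coefficients of $f$ therefore sum to at most $k!V^k$. From \eqref{orth}, for every $t$,
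$$\E|f(\tau+t)|^2\le k!V^k,\qquad \E|f'(\tau+t)|^2\le(k\ell)^2k!V^k.$$
We conclude by taking expectations in
$$\sup_{[\tau-h,\tau+h]}|f|^2\le\frac1{2h}\int_{\tau-h}^{\tau+h}|f|^2+2\int_{\tau-h}^{\tau+h}|ff'|$$
and using the Cauchy--Schwarz inequality again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
For $t\in[\sqrt T,2T]$, Theorem 4.11 of \cite{Tit} gives $\zeta(1/2+it)=D(t)+\Oc(1)$, where $D(t)=\sum_{m\le T}m^{-1/2-it}$. By the lemma with $k=1$, the variable $\sup_{|t|\le h}|D(\tau+t)|$ has second moment $\Oc(\log^2T)$. It thus exceeds $\frac12e^{g(T)}\log T$ with probability $\Oc(e^{-2g(T)})$.
\end{proof}

\section{Three averages of $\log\zeta$}\label{sec:average}

Let $s=\sigma+it$, where $1/2\le\sigma\le2$ and $t$ is large and not the ordinate of a zero. By Theorems 9.2 and 9.6 (B) of \cite{Tit}, there are $\Oc(\log t)$ zeros $\rho$ with $|\Im\rho-t|\le1$, and $\log\zeta(s)$ is the sum of the corresponding principal values $\log(s-\rho)$, up to $\Oc(\log t)$. For such $t$ in $[\sqrt T/2,3T]$ and $\kappa\in\{1,-i,i\}$, it follows that
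\begin{equation}\label{crude}
\Re\big(\kappa\log\zeta(1/2+it)\big)\le\Oc(\log T),\qquad\int_{1/2}^2|\log\zeta(\sigma+it)|\,d\sigma\ll\log T.
\end{equation}

We define
$$\varphi_0(u)=C_0\frac{\sin^4(u/4)}{u^4},\qquad\psi(u)=C_1\left(\frac{\sin^2(u/2)}{u^2}+\frac{\cos^2(u/2)}{(u-\pi)^2}\right),\qquad\varphi_\pm=\varphi_0\mp\psi'.$$
The constant $C_0$ is such that $\int_{\mathbb R}\varphi_0=1$, and $C_1$ is large enough that
\begin{equation}\label{tail}
\left|\int_u^\infty\varphi_0-\one_{u<0}\right|\le\psi(u)\qquad(u\in\mathbb R).
\end{equation}
This is possible because the left-hand side is $\Oc((1+|u|)^{-3})$, whereas $\psi(u)\ge C_1(\pi+|u|)^{-2}$. The kernel $\varphi_0$ will serve for the lower bound, and $\varphi_\pm$ for the upper bound.

Each $\varphi\in\{\varphi_0,\varphi_+,\varphi_-\}$ is entire and real on $\mathbb R$. Using Cauchy's estimate for $\psi'$, we get
\begin{equation}\label{decay}
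\varphi(u)\ll\frac{e^{|\Im u|}}{1+|u|^2}\qquad(u\in\mathbb C),
\end{equation}
so $\widehat\varphi$ is supported in $[-1,1]$. Moreover $\widehat\varphi(\lambda)=1+\Oc(|\lambda|)$, since $u\varphi_0(u)$ and $\psi$ are integrable. With $R=T^{1/4}$, let
$$A_\varphi(t)=\int_{-R}^R\log\zeta\big(1/2+i(t+u/H)\big)\,\varphi(u)\,du.$$

\begin{lemma}\label{shift}
Under the Riemann hypothesis, for $\varphi\in\{\varphi_0,\varphi_+,\varphi_-\}$ and $t\in[\sqrt T,2T]$,
$$A_\varphi(t)=\sum_p\widehat\varphi\Big(\frac{\log p}H\Big)p^{-1/2-it}+\frac12\sum_p\widehat\varphi\Big(\frac{2\log p}H\Big)p^{-1-2it}+\Oc(1).$$
\end{lemma}

\begin{proof}
By continuity in $t$, we may assume that $t\pm R/H$ are not ordinates of zeros. The integrand is holomorphic on the rectangle $|\Re u|\le R$, $-3H/2\le\Im u\le0$, apart from finitely many logarithmic singularities on the top side. We may thus integrate along the three other sides.

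By \eqref{crude} and \eqref{decay}, the vertical sides contribute $\Oc(e^{3H/2}R^{-2}H\log T)$. On the bottom side, $\zeta$ is evaluated at points of real part $2$, and extending this side to a full line costs $\Oc(e^{3H/2}R^{-1})$. Both errors tend to zero, as $e^H=T^{1/L}$.

On this line we insert the absolutely convergent series $\log\zeta(s)=\sum_p\sum_{j\ge1}p^{-js}/j$. Moving each integral back to the real axis, which \eqref{decay} allows, gives
$$A_\varphi(t)=\sum_p\sum_{j\ge1}\frac1j\,\widehat\varphi\Big(\frac{j\log p}H\Big)p^{-j(1/2+it)}+o(1).$$
The terms with $j\ge3$ have a bounded sum.
\end{proof}

\begin{proposition}\label{approx}
Assume the Riemann hypothesis. With probability tending to $1$,
$$A_\varphi(t)=P_b(t)+\Oc(L)$$
for all $t\in[UT-h,UT+h]$ and $\varphi\in\{\varphi_0,\varphi_+,\varphi_-\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{shift}, $A_\varphi-P_b=D_1+D_2+\Oc(1)$, where $D_1$ and $D_2$ are Dirichlet polynomials of length at most $e^H$, supported on primes and on squares of primes respectively. The sum of the squared moduli of the coefficients is $\Oc(1)$ for $D_2$. For $D_1$, by \eqref{pnt}, it is
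$$\ll\sum_{\log p\le e^a}\frac1p+\Big(\frac{e^b}H\Big)^2\sum_{e^a<\log p\le e^b}\frac1p+\sum_{e^b<\log p\le H}\frac1p\ll\sqrt n.$$
We apply Lemma \ref{maximal} with $\ell=H$, $k=L$ and $V$ a constant multiple of $\sqrt n$. For $j=1,2$, Markov's inequality gives
$$\Pb\Big(\sup_{|t|\le h}|D_j(\tau+t)|>L\Big)\ll(\log T)(V/L)^L=\exp\Big(n-\big(\tfrac12+o(1)\big)L\log n\Big).$$
This tends to zero since $L\log n\ge3n$.
\end{proof}

\section{The upper bound for the argument}\label{sec:upper}

The argument of $\zeta$ on the critical line can only decrease slowly. This traps it between the averages given by $\varphi_-$ and $\varphi_+$.

\begin{lemma}\label{sandwich}
If $t\in[\sqrt T,2T]$ is not the ordinate of a zero, then
$$\Im A_{\varphi_-}(t)-\Oc(L)\le\Im\log\zeta(1/2+it)\le\Im A_{\varphi_+}(t)+\Oc(L).$$
\end{lemma}

\begin{proof}
We have $\Im\log\zeta(1/2+ix)=\pi N(x)-\theta(x)-\pi$, where $N(x)$ counts the zeros with ordinate in $(0,x]$, and $\theta(x)=\Im\log\Gamma(\frac14+\frac{ix}2)-\frac x2\log\pi$ (see \cite[\S9.3]{Tit}). Let $f(u)=\Im\log\zeta(1/2+i(t+u/H))$. Since $\theta'(x)\sim\frac12\log x$, the function $f(u)+Lu$ is nondecreasing on $[-R,R]$. Also, $f$ is continuous at $0$, and $f\ll\log T$ by \eqref{crude}.

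The function
$$\Phi_\pm(u)=\int_u^\infty\varphi_0-\one_{u<0}\pm\psi(u)$$
jumps by $1$ at $0$ and has derivative $-\varphi_\pm$ elsewhere. Integrating by parts,
$$\int_{-R}^R\Phi_\pm\,df=\Im A_{\varphi_\pm}(t)-f(0)+\Oc(R^{-2}\log T).$$
By \eqref{tail}, $0\le\pm\Phi_\pm\le2\psi$. As $df\ge-L\,du$, we get $\pm\int_{-R}^R\Phi_\pm\,df\ge-2L\int_{\mathbb R}\psi$, which proves both inequalities.
\end{proof}

Together with Theorem \ref{uncond}, the next result gives the upper bounds in Theorem \ref{main}.

\begin{proposition}
Assume the Riemann hypothesis. With probability tending to $1$,
$$\sup_{t\in[UT-h,UT+h]}|\Im\log\zeta(1/2+it)|\le n+\Oc(L).$$
\end{proposition}

\begin{proof}
By Lemma \ref{sandwich} and Proposition \ref{approx}, it is enough to bound $|P_b|$. Lemma \ref{maximal} with $\ell=e^b$, $k=\lceil n\rceil$, $V=n$, followed by Stirling's formula, gives
\[
\Pb\Big(\sup_{|t|\le h}|P_b(\tau+t)|>n\Big)\ll ke^b\,k!\,n^{-k}\ll n^{3/2}e^{b-n}\longrightarrow0.\qedhere
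\]
\end{proof}

\section{Exponential moments of the sums on primes}\label{sec:moments}

Fix $\kappa\in\{1,-i,i\}$. For $a\le r\le b$, we introduce a random field, its covariance and its variance:
$$X_r(t)=\Re\big(\kappa P_r(\tau+t)\big),\qquad c_r(u)=\frac12\sum_{e^a<\log p\le e^r}\frac{\cos(u\log p)}p,\qquad v_r=c_r(0).$$

\begin{lemma}\label{cov}
We have $v_r=(r-a)/2+\Oc(1)$, and for $a\le r<b$,
$$\int_{-h}^h|c_{r+1}(u)-c_r(u)|\,du\ll ne^{-r}.$$
\end{lemma}

\begin{proof}
The first claim follows from \eqref{pnt}. For $|u|\le h$, partial summation from \eqref{pnt} gives
$$c_{r+1}(u)-c_r(u)=\frac12\int_{e^r}^{e^{r+1}}\frac{\cos(u\lambda)}\lambda\,d\lambda+\Oc(e^{-r})\ll\frac1{1+|u|e^r},$$
where we integrate by parts if $|u|e^r>1$. It remains to integrate in $u$.
\end{proof}

Exponential moments are sensitive to rare values of $\tau$, such as those near $0$. We discard them by a crude cutoff. Let $G$ be the event that $|P_r(\tau+t)|\le n^3$ for all $a\le r\le b$ and $|t|\le h$. Lemma \ref{maximal} with $\ell=e^b$, $k=\lceil n^4\rceil$ and $V=n$ gives
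\begin{equation}\label{good}
\Pb(G^c)\ll n(\log T)(k/n^5)^k\ll e^{-n^4}.
\end{equation}

\begin{proposition}\label{laplace}
For $a\le r\le r'\le b$, $s,t\in[-h,h]$ and complex $z,w$ of modulus at most $2n$,
$$\E\big[\one_G\,e^{zX_r(t)+wX_{r'}(s)}\big]=e^Q+\Oc(e^{-n^3}),\qquad Q=\frac{z^2v_r+w^2v_{r'}}2+zw\,c_r(t-s).$$
\end{proposition}

\begin{proof}
The exponent on the left has the form $Y=\sum_p(\alpha_pp^{-i\tau}+\alpha_p'p^{i\tau})$, where $e^a<\log p\le e^b$, $|\alpha_p|,|\alpha'_p|\le2n/\sqrt p$ and $\sum_p\alpha_p\alpha'_p=Q$. Let $Y_*$ be obtained by replacing the $p^{-i\tau}$ with independent uniform variables on the unit circle. Then
$$\E[e^{Y_*}]=\prod_p\sum_{j\ge0}\frac{(\alpha_p\alpha'_p)^j}{(j!)^2}=\exp\Big(Q+\Oc\Big(n^4\sum_{\log p>e^a}p^{-2}\Big)\Big)=e^Q+\Oc(e^{-n^3}),$$
because $Q\ll n^3$ and $e^a\ge n^4$.

The counting argument of Lemma \ref{maximal} and Minkowski's inequality give $\|Y_*^j\|_2\le(4n^{3/2})^j\sqrt{j!}$ for all $j$. Since $\sum_jx^j/\sqrt{j!}\le\sqrt2\,e^{x^2}$ by the Cauchy--Schwarz inequality,
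\begin{equation}\label{series}
\sum_{j\ge0}\frac{e^j\,\|Y_*^j\|_2}{j!}\le e^{\Oc(n^3)}.
\end{equation}
Let $J=\lceil n^5\rceil$ and $q(y)=\sum_{j\le J}y^j/j!$. As $2Je^b\le\log T$, the relation \eqref{orth} shows that $q(Y)$ and $q(Y_*)$ have the same mean and the same $L^2$ norm. Hence
$$\E[\one_Ge^Y]-\E[e^{Y_*}]=\E\big[\one_G(e^Y-q(Y))\big]-\E\big[\one_{G^c}\,q(Y)\big]-\E\big[e^{Y_*}-q(Y_*)\big].$$
On $G$ we have $|Y|\le4n^4$, so $|e^Y-q(Y)|\le e^{-J+e|Y|}\le e^{-J+\Oc(n^4)}$. By \eqref{series}, the two other terms have modulus at most $\Pb(G^c)^{1/2}e^{\Oc(n^3)}$ and $e^{-J+\Oc(n^3)}$. In view of \eqref{good}, all three are $\Oc(e^{-n^3})$.
\end{proof}

\section{The lower bound in Theorem \ref{main}}\label{sec:lower}

Let $I=[-h/2,h/2]$, and for $z\in\mathbb C$ define
$$Z_r(z)=\frac1h\int_Ie^{zX_r(t)-z^2v_r/2}\,dt.$$
Note that $Z_a=1$. The following estimate, which is the key step of the paper, shows that $Z_r(\beta)$ hardly moves with $r$ when $1\le\beta<2$.

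\begin{proposition}\label{threelines}
Uniformly for $a\le r<b$ and $1\le\beta\le2$,
$$\E\big[\one_G\,|Z_{r+1}(\beta)-Z_r(\beta)|\big]\ll e^{-(2-\beta)a/3}.$$
\end{proposition}

\begin{proof}
Write $v=v_{r+1}$, and consider the random entire function
$$F(z)=\one_G\,e^{z^2v/2}\big(Z_{r+1}(z)-Z_r(z)\big)=\frac{\one_G}h\int_I\Big(e^{zX_{r+1}(t)}-e^{z^2(v-v_r)/2}e^{zX_r(t)}\Big)dt.$$
The factor $e^{z^2(v-v_r)/2}$ is bounded in the strip $1\le\Re z\le2$, since $0\le v-v_r\ll1$. The triangle inequality and Proposition \ref{laplace}, with parameters $\Re z$ and $0$, give
\begin{equation}\label{L1}
\E|F(z)|\ll e^{2v}\qquad(1\le\Re z\le2).
\end{equation}

Now let $z=1+iy$ with $|y|\le n$. We expand $|F(z)|^2$ and apply Proposition \ref{laplace}, with parameters $z$ and $\bar z$, to each of the four terms. The three terms which involve $X_r$ have the same main term, with signs $-,-,+$. Therefore
$$\E|F(z)|^2=\frac{e^{(1-y^2)v}}{h^2}\int_I\int_I\Big(e^{(1+y^2)c_{r+1}(t-s)}-e^{(1+y^2)c_r(t-s)}\Big)ds\,dt+\Oc(e^{-n^3}).$$
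Both $c_r$ and $c_{r+1}$ are at most $v$. By the mean value theorem and Lemma \ref{cov},
\begin{equation}\label{L2}
\E|F(z)|^2\ll(1+y^2)\,e^{2v}\,ne^{-r}+e^{-n^3}\ll(1+y^2)\,ne^{-a}.
\end{equation}

Choose a random variable $\xi$ of modulus $1$ such that $\xi F(\beta)=|F(\beta)|$, and set
$$f(z)=e^{z^2}\,\E[\xi F(z)].$$
This function is entire, because $X_r$ and $X_{r+1}$ are bounded. By \eqref{L1}, $f(z)\ll e^{2v}$ in the whole strip. On the line $\Re z=1$, we have $f(z)\ll e^{-a/3}$. Indeed, this follows from \eqref{L2} if $|y|\le n$, and from \eqref{L1} and $|e^{z^2}|\le e^{1-n^2}$ if $|y|>n$. Hadamard's three lines theorem now gives
$$\E|F(\beta)|\le f(\beta)\ll\big(e^{-a/3}\big)^{2-\beta}\big(e^{2v}\big)^{\beta-1}.$$
We divide by $e^{\beta^2v/2}$ and use $\beta^2/2-2(\beta-1)=(2-\beta)^2/2\ge0$.
\end{proof}

\begin{proposition}\label{lowerprimes}
With probability tending to $1$, we have $\max_{t\in I}X_b(t)\ge n-\Oc(n^{2/3})$.
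\end{proposition}

\begin{proof}
Let $\eta=n^{-1/3}$ and $\beta\in\{2-\eta,2-2\eta\}$. Summing Proposition \ref{threelines} over $r$, we get
$$\E\big[\one_G\,|Z_b(\beta)-1|\big]\ll ne^{-\eta a/3}\longrightarrow0.$$
By \eqref{good}, both values of $Z_b(\beta)$ lie in $[1/2,2]$ with probability tending to $1$. If $M=\max_IX_b$, then
$$\int_Ie^{(2-\eta)X_b(t)}dt\le e^{\eta M}\int_Ie^{(2-2\eta)X_b(t)}dt.$$
On the event just described, taking logarithms gives
$$\eta M\ge\big((2-\eta)^2-(2-2\eta)^2\big)\frac{v_b}2-\log4=\eta\Big(2-\frac{3\eta}2\Big)v_b-\log4.$$
The result follows since $2v_b=n+\Oc(\sqrt n)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $S$ be the supremum in the theorem, and let $|t-UT|\le h/2$. We split the integral defining $A_{\varphi_0}(t)$ at $|u|=hH/2$. The kernel $\varphi_0$ is nonnegative, has integral $1$ and is $\Oc(u^{-4})$. Using \eqref{crude} on the outer part, we obtain, with probability tending to $1$ and for all such $t$,
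$$\Re\big(\kappa A_{\varphi_0}(t)\big)\le\max(S,0)+\Oc(H^{-3}\log T)=\max(S,0)+o(1).$$
By Propositions \ref{approx} and \ref{lowerprimes}, with probability tending to $1$ the left-hand side is at least $n-\Oc(L)$ for one of these $t$. Since $L=o(n)$, this forces $S\ge n-\Oc(L)$. The matching upper bound was proven in Sections \ref{sec:mean} and \ref{sec:upper}.
\end{proof}

\end{document}
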